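\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname=\relax
\expandafter\let\csname endequation*\endcsname=\relax
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pd}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\trace}{\operatorname{tr}}

\begin{document}
\title[Systems with reflections on $S^2$ and $S^3$]{Superintegrable systems with reflections: the McKay correspondence on the 2-sphere and Liouville integrability on the 3-sphere}
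\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The superintegrable model with reflections of Genest, Vinet and Zhedanov is considered for an arbitrary finite reflection group. On the 2-sphere, its full symmetry algebra at fixed energy is identified, for all groups and all couplings, with the even part of a Crawley-Boevey--Holland algebra. The Bannai--Ito case belongs to the diagram $\widetilde D_4$, and the polyhedral groups give $\widetilde E_7$ and $\widetilde E_8$. All finite-dimensional irreducible representations are classified by affine roots. On the 3-sphere, the associated scalar (angular Calogero--Moser) Hamiltonian is shown to be Liouville integrable for all couplings and every reflection group other than $A_4$. This answers a question of Feigin and Hakobyan for the types $B_4$, $D_4$, $F_4$ and $H_4$.
\end{abstract}

\section{Introduction}
A quantum system with $d$ degrees of freedom is maximally superintegrable when its Hamiltonian is one of $2d-1$ independent constants of motion. It is Liouville integrable when its Hamiltonian is one of $d$ independent constants of motion that commute with each other. Two problems arise for any superintegrable system: to recognize the algebra formed by its constants of motion, and to find a complete commuting set in this algebra. The second has no general solution, because the constants of motion are required to be differential operators.

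Genest, Vinet and Zhedanov \cite{GVZ} solved both problems for the Hamiltonian
\begin{align}
\label{GVZ}
-\Delta_{S^2}+\sum_{i=1}^{3}\frac{\mu_i}{x_i^2}(\mu_i-R_i),
\end{align}
where $R_i$ changes the sign of $x_i$. They separated the variables and found constants of motion that realize a central extension of the Bannai--Ito algebra, whose finite-dimensional irreducible representations were later classified by Huang \cite{Huang}. The analysis was carried over to the group $\ZZ_2^n$ on $S^{n-1}$ in \cite{DGLV}. The case of other reflection groups is proposed for study at the end of \cite{GVZ}.

The Hamiltonian \eqref{GVZ} has a counterpart for every finite reflection group $W\subset O(n)$. On $W$-invariant functions, this counterpart reduces to the angular part of the rational Calogero--Moser Hamiltonian. It commutes with the Dunkl angular momenta \cite{Feigin}, whose defining relations were found by Feigin and Hakobyan \cite{FH}. The algebra they generate has been studied through Howe duality \cite{CD} and from a ring-theoretic standpoint \cite{BFH}. For the related symmetry algebras of the Dirac--Dunkl operator, the representations have been classified in three dimensions for groups of dihedral type \cite{DOV-S3,DLOV}. For $A_3$, $B_3$ and $H_3$, Correa and Lechtenfeld constructed constants of motion explicitly \cite{CL15,CL17}, but, as far as we know, the symmetry algebra has not been identified and its representations have not been classified.

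The variables no longer separate in the usual coordinates when $W$ is irreducible of rank at least three. The existence of a complete commuting set is then a real question as soon as $n\geq 4$. It is stated as an open problem in \cite{FH} and in \cite{CL15}, and we know of no irreducible group of rank at least four for which it has been settled.

This paper has two results. The first extends the theorem of \cite{GVZ} to all reflection groups on $S^2$. The full symmetry algebra is identified with the even part of an algebra of Crawley-Boevey and Holland \cite{CBH} (Theorem \ref{thm:iso}), and its finite-dimensional irreducible representations are classified for all complex couplings (Theorem \ref{thm:reps}). The second is the Liouville integrability of the scalar model for all couplings, whenever no irreducible factor of $W$ has type $A_4$ or rank greater than four (Theorem \ref{thm:liouville}). On $S^3$ only $A_4$ is left out. This case and the higher ranks remain open.

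The paper is organized as follows. In section 2, the model is defined and all its constants of motion are determined. Section 3 deals with the 2-sphere and the McKay correspondence. In section 4, the commuting constants of motion on the 3-sphere are obtained. A short conclusion describes what is left to do.

\section{The model on $S^{n-1}$ and its constants of motion}
This section fixes the notation and shows that every constant of motion comes from the Dunkl angular momenta.

\subsection{The model on $S^{n-1}$}
Let $W\subset O(n)$, $n\geq2$, be a finite group generated by reflections. Choose one unit normal $\alpha$ for each mirror, and let $s_\alpha$ be the corresponding reflection. Sums over $\alpha$ run over these normals. The couplings $k_\alpha$ are complex numbers that depend only on the conjugacy class of $s_\alpha$. The Hamiltonian with reflections and the scalar Hamiltonian are
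\begin{align*}
\cH=-\Delta_{S^{n-1}}+\sum_\alpha\frac{k_\alpha(k_\alpha-s_\alpha)}{(\alpha,x)^2},
\qquad
\cH_0=-\Delta_{S^{n-1}}+\sum_\alpha\frac{k_\alpha(k_\alpha-1)}{(\alpha,x)^2}.
\end{align*}
For $W=\ZZ_2^3$ the first one is \eqref{GVZ}.

The Dunkl operators \cite{Dunkl} will be taken in the gauge
\begin{align*}
\nabla_i=\pd_i-\sum_\alpha\frac{k_\alpha\alpha_i}{(\alpha,x)}\,s_\alpha .
\end{align*}
They commute, transform as a vector under $W$, and satisfy
\begin{align}
\label{Dunkl}
[\nabla_i,x_j]=\delta_{ij}+2\sum_\alpha k_\alpha\alpha_i\alpha_js_\alpha,
\qquad
\nabla^2=\Delta_{\RR^n}-\sum_\alpha\frac{k_\alpha(k_\alpha-s_\alpha)}{(\alpha,x)^2}.
\end{align}
Put $r^2=(x,x)$ and $\EE=\sum_i x_i\pd_i$. Operators on the sphere are identified with operators on $\RR^n$ that commute with $r^2$ and $\EE$. With this convention,
\begin{align}
\label{radial}
\cH=\EE(\EE+n-2)-r^2\nabla^2 .
\end{align}
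The Dunkl angular momenta $M_{ij}=x_i\nabla_j-x_j\nabla_i$ commute with $r^2$, $\EE$ and $\nabla^2$, and hence with $\cH$ \cite{Feigin,FH}.

\subsection{Constants of motion}
Let $\mathcal D$ be the ring of differential operators on the sphere with rational coefficients. Denote by $\cA$ the centralizer of $\cH$ in $\mathcal D\rtimes W$, and by $\cB$ the centralizer of $\cH_0$ in $\mathcal D^W$. These are the full symmetry algebras of the two Hamiltonians. They are filtered by the order in the derivatives.

Let $\cP$ be the graded Poisson algebra generated by the functions $\ell_{ij}=x_ip_j-x_jp_i$, each of degree one, and put $h=\sum_{i<j}\ell_{ij}^2$. Both Hamiltonians have principal symbol $-h$.

For a $W$-invariant operator $Y=\sum_w Y_ww$, let $\res Y=\sum_w Y_w$ be its restriction to invariant functions. The map $\res$ is an algebra homomorphism \cite{Heckman}, and $\res\cH=\cH_0$. The next statement is often taken for granted; a proof is included for completeness.

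\begin{proposition}
\label{prop:all}
The algebra $\cA$ is generated by $W$ and the $M_{ij}$, and $\gr\cA=\cP\rtimes W$. Moreover $\cB=\res\cA^W$ and $\gr\cB=\cP^W$.
\end{proposition}

\begin{proof}
We use the following theorem \cite{Takeuchi,Thompson}: on a connected open subset of the sphere, a function that is homogeneous polynomial of degree $m$ in the momenta and Poisson commutes with $h$ is a homogeneous polynomial of degree $m$ in the $\ell_{ij}$.

Let $X=\sum_wX_ww\in\cA$ have order $m$. The terms of order $m+1$ in $[\cH,X]=0$ say that the order $m$ symbol of each $X_w$ Poisson commutes with $h$. These symbols therefore lie in $\cP$. Since $M_{ij}$ has symbol $\ell_{ij}$, the order of $X$ can be lowered by subtracting a polynomial of degree $m$ in the $M_{ij}$ with coefficients in $\CC W$. The first assertion follows by induction.

In the same way, the symbol of an element of $\cB$ lies in $\cP^W$. Conversely, let $\varphi\in\cP^W$ be homogeneous. Replace the $\ell_{ij}$ in $\varphi$ by the $M_{ij}$ in any order, average over conjugation by $W$, and apply $\res$. The result lies in $\cB$ and has symbol $\varphi$. Induction on the order completes the proof.
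\end{proof}

\section{Connection with the McKay correspondence on $S^2$}
In this section $n=3$. The symmetry algebra is first described by a single $2\times2$ matrix equation. The same equation is then found in a deformation of a Kleinian singularity.

\subsection{A square root of the Hamiltonian}
Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, and define
\begin{align*}
J=-i\,(M_{23},M_{31},M_{12}),\qquad Z=\sum_\alpha k_\alpha s_\alpha,\qquad K=\sigma\cdot J+Z .
\end{align*}
Then
\begin{align}
\label{root}
K^2+K=\cH .
\end{align}
This is the Casimir identity of the $\mathfrak{osp}(1|2)$ algebra attached to the Dirac--Dunkl operator (see \cite{DOV-LD}), and it can be checked as follows. Put $X=\sigma\cdot x$ and $D=\sigma\cdot\nabla$. From \eqref{Dunkl} and $x\cdot\nabla=\EE-Z$ one gets
\begin{align*}
XD=\EE-K,\qquad DX=\EE+3+K .
\end{align*}
The equality $X(DX)=(XD)X$ then gives $XK=-(K+2)X$. Hence
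\begin{align*}
r^2\nabla^2=X(\EE-K)D=(\EE+K+1)(\EE-K)=\EE(\EE+1)-K(K+1),
\end{align*}
and \eqref{root} follows from \eqref{radial}.

For $W=\ZZ_2^3$, the operator $C$ of \cite{GVZ} satisfies $\cH=C^2+C$ and
\begin{align*}
-C-1=iJ_1R_3-iJ_2R_2R_3+iJ_3R_2+Z .
\end{align*}
In that case, products of reflections can thus stand in for the Pauli matrices.

The group $W$ acts on $J$ by the rotations $\rho(w)=(\det w)\,w$. Let $G=\rho(W)\subset SO(3)$, and let $\Gamma\subset SU(2)$ be its preimage. If the antipodal map belongs to $W$, it is central in $\cA$ and we fix its eigenvalue $\varepsilon=\pm1$. Otherwise $\rho$ is injective and we put $\varepsilon=1$.

For $\nu\in\CC$, let $\cA_{\nu,\varepsilon}$ be the quotient of $\cA$ in which $\cH=\nu^2-\frac14$ and the antipodal map, if present, equals $\varepsilon$. The image of $\CC W$ in this quotient is identified with $\CC G$ by sending $s_\alpha$ to $\varepsilon\rho(s_\alpha)$. Then $Z=\varepsilon\sum_\alpha k_\alpha\rho(s_\alpha)$ is a central element of $\CC G$. Writing $J_a=a\cdot J$ for $a\in\RR^3$, the following relations hold in $\cA_{\nu,\varepsilon}$:
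\begin{align}
\label{pres}
gJ_ag^{-1}=J_{ga}\quad(g\in G),\qquad \left(\sigma\cdot J+Z+\tfrac12\right)^2=\nu^2 .
\end{align}

\subsection{The Crawley-Boevey--Holland algebras}
For a central element $\lambda$ of $\CC\Gamma$, let
\begin{align*}
\cS^\lambda=\big(\CC\langle\xi,\eta\rangle\rtimes\Gamma\big)\big/(\xi\eta-\eta\xi-\lambda).
\end{align*}
The action of $\Gamma$ on the column $U=(\xi,\eta)^T$ is $\gamma U\gamma^{-1}=[\gamma]^{-1}U$, where $[\gamma]$ is the matrix of $\gamma$.

The irreducible representations $N_i$ of $\Gamma$ label the vertices of an affine Dynkin diagram, the McKay graph. A representation $\bigoplus_i\beta_iN_i$ is regarded as a vector $\beta$ of the root lattice. The regular representation is then the minimal imaginary root $\delta$. Put $\lambda\cdot\beta=\sum_i\beta_i\trace(\lambda|N_i)$. Two known results will be used.
\begin{enumerate}
\item For the filtration by the degree in $\xi,\eta$, one has $\gr\cS^\lambda=\CC[\xi,\eta]\rtimes\Gamma$ \cite{CBH}.
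\item Suppose $\lambda\cdot\delta\neq0$, and let $\Phi$ be the set of positive roots $\beta$ with $\lambda\cdot\beta=0$. Restriction to $\Gamma$ is a bijection from the isomorphism classes of finite-dimensional simple $\cS^\lambda$-modules onto the elements of $\Phi$ that are not sums of two or more elements of $\Phi$ (see \cite{CBH}, and \cite[Theorem 1.2]{CB} for the deformed preprojective algebra, which is Morita equivalent to $\cS^\lambda$).
\end{enumerate}
The diagrams that occur here are listed below, with $m\geq2$.
\begin{center}
\begin{tabular}{lll}
\hline
$W$ & $G$ & McKay graph\\
\hline
trivial & trivial & $\widetilde A_1$\\
$A_1$ & $\ZZ_2$ & $\widetilde A_3$\\
$I_2(m)$; \ $I_2(m)\times A_1$, $m$ even & dihedral of order $2m$ & $\widetilde D_{m+2}$\\
$I_2(m)\times A_1$, $m$ odd & dihedral of order $4m$ & $\widetilde D_{2m+2}$\\
$A_3$, $B_3$ & octahedral & $\widetilde E_7$\\
$H_3$ & icosahedral & $\widetilde E_8$\\
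\hline
\end{tabular}
\end{center}

\subsection{Symmetry algebra}
Let $\iota$ be the element of $\Gamma$ with matrix $-1$, and put $e_\pm=(1\pm\iota)/2$. Then $\CC\Gamma e_+=\CC G$. From now on, take
\begin{align}
\label{lambda}
\lambda=\left(\nu+\tfrac12+Z\right)e_+-\nu\,e_- .
\end{align}

\begin{theorem}
\label{thm:iso}
For every finite reflection group $W\subset O(3)$, all couplings, and all $\nu$ and $\varepsilon$, there is an isomorphism $\cA_{\nu,\varepsilon}\cong e_+\cS^\lambda e_+$ that is the identity on $\CC G$ and sends
\begin{align}
\label{map}
J_1+iJ_2\mapsto2\eta^2e_+,\qquad J_1-iJ_2\mapsto-2\xi^2e_+,\qquad J_3\mapsto(\xi\eta+\eta\xi)e_+ .
\end{align}
The relations \eqref{pres} are defining relations of this algebra over $\CC G$.
\end{theorem}

\begin{proof}
Let $\mathcal U$ be the algebra generated by $\CC G$ and $J_1,J_2,J_3$ subject only to \eqref{pres}, filtered by the degree in $J$. Since
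\begin{align*}
(\sigma\cdot J)^2=J\cdot J+i\,\sigma\cdot(J\times J),
\end{align*}
the matrix relation expresses $J\cdot J$ and the commutators $[J_i,J_j]$ by terms of degree at most one. Hence $\gr\mathcal U$ is a quotient of $(\cP/(h))\rtimes G$, where $\cP$ is here a polynomial ring in three variables. The part of $\mathcal U$ of degree at most $m$ thus has dimension at most $|G|(m+1)^2$.

The symbol of $\cH$ is not a zero divisor, so Proposition \ref{prop:all} gives $\gr\cA_{\nu,\varepsilon}=(\cP/(h))\rtimes G$. The natural map $\mathcal U\to\cA_{\nu,\varepsilon}$ therefore sends the part of degree at most $m$ onto a space of dimension exactly $|G|(m+1)^2$. It is an isomorphism.

Now introduce the row $U^*=(\eta,-\xi)$ and the matrix $B=2UU^*e_+$, whose entries lie in $e_+\cS^\lambda e_+$. One has $U^*U=-\lambda$ and $U^*e_+=e_-U^*$. It follows from \eqref{lambda} that
\begin{align*}
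B^2=-4U\lambda e_-U^*=2\nu B,\qquad \trace B=2\lambda e_+=(2\nu+1+2Z)e_+ .
\end{align*}
If $J$ is defined by the right-hand sides of \eqref{map}, then $\sigma\cdot J$ is the traceless part of $B$. Consequently $B=\sigma\cdot J+Z+\frac12+\nu$, and $(B-\nu)^2=\nu^2$ is the second relation in \eqref{pres}. Since $\det[\gamma]=1$, one has $\gamma U^*\gamma^{-1}=U^*[\gamma]$. Hence $\gamma B\gamma^{-1}=[\gamma]^{-1}B[\gamma]$, which gives the first relation.

We have obtained a homomorphism $\mathcal U\to e_+\cS^\lambda e_+$. By (i), the graded algebra of the target is $\CC[\xi,\eta]^{\rm even}\rtimes G$, and the symbols of the $J_i$ span the quadratic forms in $\xi,\eta$. The part of $\mathcal U$ of degree at most $m$ is therefore sent onto the part of degree at most $2m$, whose dimension is again $|G|(m+1)^2$. This map is also an isomorphism.
\end{proof}

\begin{corollary}
Take $\varepsilon=1$, and let $e$ be the symmetrizer of $\Gamma$. Then $\cB/(\cH_0-\nu^2+\frac14)\cong e\cS^\lambda e$, a quantization of the Kleinian singularity $\CC^2/\Gamma$.
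\end{corollary}

\begin{proof}
Let $e_W$ be the symmetrizer of $W$. By Proposition \ref{prop:all}, $X\mapsto Xe_W$ identifies $\cB$ with $e_W\cA e_W$. The isomorphism of Theorem \ref{thm:iso} sends $e_W$ to $e$.
\end{proof}

In particular, the algebra $\cB$ is generated by $\cH_0$ and three operators of orders $4,6,9$ for $A_3$ and $B_3$, and of orders $6,10,15$ for $H_3$. It has polynomial growth, so it is not free modulo its centre, contrary to a tentative suggestion made for $A_3$ in \cite{CL17}.

For $W=\ZZ_2^3$, the group $\Gamma$ is the quaternion group and the diagram is $\widetilde D_4$. This diagram can also be seen in the Bannai--Ito generators $L_1,L_2,L_3$ of \cite{GVZ}. The four elements $\pm L_1\pm L_2\pm L_3$ with an even number of minus signs have sum zero, and each obeys a quadratic equation once the central elements are fixed. These are the relations attached in \cite{EGO} to the central vertex of $\widetilde D_4$.

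\subsection{Finite-dimensional representations}
In a finite-dimensional irreducible representation of $\cA$, the central elements act as scalars. It is thus enough to consider the algebras $\cA_{\nu,\varepsilon}$.

For a positive root $\beta$, let $d_\pm(\beta)$ be the dimension of the part of $\bigoplus_i\beta_iN_i$ on which $\iota=\pm1$. Let $z(\beta)$ be the trace of $Z$ on the part where $\iota=1$. Denote by $\Phi_\nu$ the set of positive real roots such that
\begin{align}
\label{quant}
\nu\,\big(d_-(\beta)-d_+(\beta)\big)=\tfrac12\,d_+(\beta)+z(\beta).
\end{align}

\begin{theorem}
\label{thm:reps}
The finite-dimensional irreducible representations of $\cA_{\nu,\varepsilon}$ are in bijection with the roots $\beta\in\Phi_\nu$ that have $d_+(\beta)>0$ and are not sums of two or more elements of $\Phi_\nu$. The representation attached to $\beta$ has dimension $d_+(\beta)$, and its restriction to $G$ is the part of $\bigoplus_i\beta_iN_i$ where $\iota=1$. The number of these representations is smaller than the number of vertices of the McKay graph.
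\end{theorem}

\begin{proof}
By \eqref{lambda}, the equation $\lambda\cdot\beta=0$ is \eqref{quant}. The trace of $Z$ on the regular representation of $G$ vanishes, so $\lambda\cdot\delta=|G|/2\neq0$. Thus (ii) applies, with $\Phi=\Phi_\nu$.

As for any idempotent, $M\mapsto e_+M$ is a bijection from the simple $\cS^\lambda$-modules with $e_+M\neq0$ onto the simple $e_+\cS^\lambda e_+$-modules. For such a module, $M=e_+M+\xi e_+M+\eta e_+M$. Hence $M$ and $e_+M$ are finite-dimensional together, and the first two assertions follow from Theorem \ref{thm:iso}.

The real span of $\Phi_\nu$ does not contain $\delta$, so the invariant form is positive definite on it. Therefore $\Phi_\nu$ is the positive part of a finite root system whose rank is smaller than the number of vertices. Its indecomposable elements are its simple roots, which gives the bound.
\end{proof}

A root with $d_-\neq d_+$ determines the energy $\nu^2-\frac14$ through \eqref{quant}. A root with $d_-=d_+$ imposes a condition on the couplings alone. As an example, suppose that the antipodal map lies in $W$, and take $\varepsilon=(-1)^N$ and $\beta=S^{2N}\CC^2\oplus S^{2N+1}\CC^2$. Then $d_+=2N+1$, $d_-=2N+2$ and $z=\sum_\alpha k_\alpha$, so that $\nu=N+\frac12+\sum_\alpha k_\alpha$. For $W=\ZZ_2^3$ these are the energies and degeneracies found in \cite{GVZ}.

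\section{Liouville integrability on $S^3$}
This section is devoted to the proof of the following result.

\begin{theorem}
\label{thm:liouville}
Let $W\subset O(n)$ be a finite reflection group with no irreducible factor of type $A_4$ or of rank greater than four. For all couplings, $\cH_0$ is one of $n-1$ pairwise commuting elements of $\cB$ with algebraically independent principal symbols. On $S^3$, these operators can be taken of orders $2,6,6$ for $B_4$, $D_4$ and $F_4$, and of orders $2,6,12$ for $H_4$.
\end{theorem}

We start from a pair of Poisson commuting symbols. The commutator of the corresponding operators has odd order, and there are so few invariants of low odd degree that it can be removed by corrections of lower order. For $B_4$ one term survives, and a residue computation shows that its coefficient is zero. The choice of symbols was suggested by the products of elliptic fibrations that underlie the crystallographic Calogero--Moser systems of \cite{EFMV}; no result of that paper is used. We take $n=4$ until section 4.5.

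\subsection{Symbols and transposition}
Let $X^t$ be the formal transpose of $X$ with respect to the round measure. Transposition is a linear anti-automorphism that fixes $\cH_0$ and preserves $\cB$. It multiplies a symbol of degree $m$ by $(-1)^m$.

By Proposition \ref{prop:all}, every homogeneous $\varphi\in\cP^W$ of degree $m$ is thus the symbol of some $X\in\cB$ with $X^t=(-1)^mX$. Such an $X$ will be called a \emph{lift} of $\varphi$. The commutator of two symmetric operators is skew. Moreover:
\begin{quote}
$(*)$\quad a nonzero skew element of $\cB$ has as its principal symbol a nonzero element of $\cP^W$ of odd degree.
\end{quote}

Identify $\RR^4$ with the quaternions, and put
\begin{align*}
u=\operatorname{Im}(p\,\bar x),\qquad v=\operatorname{Im}(\bar p\,x).
\end{align*}
The six components of $u$ and $v$ form a basis of the span of the $\ell_{ij}$. One has $\cP=\CC[u,v]/(u\cdot u-v\cdot v)$ and $h=u\cdot u=v\cdot v$. The components of $u$ Poisson commute with those of $v$. Also $\{u_1,u_2\}=\kappa u_3$, $\{v_1,v_2\}=\kappa v_3$ and cyclically, with a constant $\kappa\neq0$.

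The reflection $s_\alpha$ is the map $x\mapsto-\alpha\bar x\alpha$. It acts by
\begin{align*}
(u,v)\mapsto(r_\alpha v,\;r_\alpha^{-1}u),\qquad\text{where}\quad r_\alpha y=\alpha y\bar\alpha .
\end{align*}
In particular, the reflection with $\alpha=1$ exchanges $u$ and $v$. This exchange will be denoted by a prime: $\varphi'(u,v)=\varphi(v,u)$.

The unit roots of $D_4$, $F_4$ and $H_4$ can be taken to be the binary tetrahedral, octahedral and icosahedral groups respectively \cite{CS}. Those of $B_4$ are the roots of $D_4$ together with the eight products of $(1+\mathbf i)/\sqrt2$ by $\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k$.

In each case, the image of $W$ acting on $(u,v)$ is generated by the exchange and the pairs $(r_\alpha,r_\alpha^{-1})$. If it contains $(r,r^{-1})$ for all $r$ in a group $G_0$, then it contains $[G_0,G_0]\times[G_0,G_0]$. Indeed,
\begin{align}
\label{comm}
(r,r^{-1})\,(s,s^{-1})\,\big((rs)^{-1},rs\big)=(1,\;r^{-1}s^{-1}rs).
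\end{align}

\subsection{The group $H_4$}
The icosahedral rotation group $I$ is perfect. By \eqref{comm}, the image of $W$ is generated by $I\times I$ and the exchange. It is classical that
\begin{align*}
\CC[u]^I=\CC[h,f_6,f_{10}]\oplus f_{15}\,\CC[h,f_6,f_{10}],
\end{align*}
where the subscripts are the degrees and $f_{15}$ is the Jacobian of $h,f_6,f_{10}$. Hence $\{f_6,f_{10}\}$ is a nonzero multiple of $f_{15}$. The only elements of $\cP^W$ of odd degree at most $15$ are the multiples of $f_{15}+f_{15}'$.

Let $S$, $P$ and $Q$ be lifts of $f_6+f_6'$, $f_6f_6'$ and $f_{10}+f_{10}'$. The symbols of $S$ and $P$ Poisson commute, so $[S,P]$ has order less than $17$. By $(*)$ it has order at most $15$. On the other hand, $[S,Q]$ has order exactly $15$. There is therefore a constant $c$ such that $[S,P-cQ]$ has order less than $15$, and $(*)$ gives
\begin{align*}
[S,P-cQ]=0 .
\end{align*}
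The functions $h,f_6,f_6'$ are algebraically independent. So are the symbols of $\cH_0$, $S$ and $P-cQ$, and the theorem is proved for $H_4$.

\subsection{The groups $F_4$, $D_4$ and $B_4$}
Let $V$ be the Klein group of the half-turns about the coordinate axes. Let $\pi$ be a cyclic permutation of the axes, and $\theta$ a quarter-turn about the first axis. By \eqref{comm}, the image of $W(B_4)$ is generated by
\begin{align*}
V\times V,\qquad(\pi,\pi^{-1}),\qquad(\theta,\theta^{-1}),\qquad\text{the exchange}.
\end{align*}
The image of $W(F_4)$ is obtained by adding $(\pi,1)$.

With $\omega=e^{2\pi i/3}$, define
\begin{align*}
f=u_1u_2u_3,\qquad a_\pm=u_1^2+\omega^{\pm1}u_2^2+\omega^{\mp1}u_3^2,\qquad f_\pm=f\pm f' .
\end{align*}
The invariants of $V\times V$ form a free module over the polynomial ring $\CC[h,a_+,a_-,a_+',a_-']$, with basis $1,f,f',ff'$. For a suitable choice of $\pi$, the remaining generators act as follows.
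\begin{itemize}
\item The pair $(\pi,\pi^{-1})$ fixes $f$ and $f'$. It multiplies $a_+,a_-'$ by $\omega$ and $a_-,a_+'$ by $\omega^{-1}$.
\item The pair $(\theta,\theta^{-1})$ changes the signs of $f$ and $f'$. It interchanges $a_+$ with $a_-$, and $a_+'$ with $a_-'$.
\end{itemize}

An invariant of $W(B_4)$ of odd degree is therefore of the form $fF+f'F'$. Here $F\in\CC[h,a_\pm,a_\pm']$ is fixed by $(\pi,\pi^{-1})$ and changes sign under $(\theta,\theta^{-1})$. In degree at most $6$, these polynomials $F$ are spanned by $j$, $hj$, $F_1$, $F_1'$, $F_2$ and $F_2'$, where
\begin{align*}
j=j'=a_+a_+'-a_-a_-',\qquad F_1=a_+^3-a_-^3,\qquad F_2=a_+^2a_-'-a_-^2a_+' .
\end{align*}
A basis of the $W(B_4)$-invariants of odd degree at most $9$ is thus
\begin{align}
\label{odd}
\begin{aligned}
&\text{degree }7:&&f_+j,\\
&\text{degree }9:&&hf_+j,\qquad f_\pm(F_1\pm F_1'),\qquad f_\pm(F_2\pm F_2'),
\end{aligned}
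\end{align}
where the two signs in each product agree. The $W(F_4)$-invariants of odd degree at most $9$ are spanned by the two elements $f_\pm(F_1\pm F_1')$.

We shall also use the even invariants
\begin{align*}
f_+^2,\qquad f_-^2,\qquad q_1=a_+a_-+a_+'a_-',\qquad q_2=a_+a_+'+a_-a_-' .
\end{align*}
All four are invariant under $W(B_4)$, and the first three under $W(F_4)$. From $\{f,u_1^2\}=2\kappa u_1^2(u_2^2-u_3^2)$ and its cyclic permutations, one obtains
\begin{align*}
\{f,a_\pm\}=\pm\kappa_1(a_\mp^2-ha_\pm),\qquad\kappa_1=\tfrac23\kappa(\omega-\omega^2)\neq0 .
\end{align*}
Hence $\{f,q_1\}=-\kappa_1F_1$ and $\{f,q_2\}=-\kappa_1(F_2+hj)$. Together with their primed versions, these give
\begin{align}
\label{brackets}
\{f_\pm^2,q_i\}\equiv-2\kappa_1\,f_\pm(F_i\pm F_i')\pmod{\CC\,hf_+j},\qquad i=1,2,
\end{align}
with equality for $i=1$.

Let $P_\pm$ be lifts of $f_\pm^2$, and $Q_i$ lifts of $q_i$. Since $\{f_+^2,f_-^2\}=0$, the commutator $[P_+,P_-]$ has order at most $9$ by $(*)$. For constants $c_i^\pm$, put
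\begin{align*}
S_\pm=P_\pm+\sum_ic_i^\pm Q_i ,
\end{align*}
where $i=1$ for $F_4$ and $i=1,2$ for $B_4$. Up to terms of order at most $7$,
\begin{align}
\label{correct}
[S_+,S_-]\equiv[P_+,P_-]+\sum_ic_i^-[P_+,Q_i]-\sum_ic_i^+[P_-,Q_i].
\end{align}
The symbols $-h,f_+^2,f_-^2$ of $\cH_0,S_+,S_-$ are algebraically independent, whatever the constants.

For $F_4$, the brackets \eqref{brackets} with $i=1$ span the invariants of degree $9$. The constants $c_1^\pm$ can therefore be chosen so that \eqref{correct} has order less than $9$. There is no invariant of smaller odd degree, so $[S_+,S_-]=0$ by $(*)$. This proves the theorem for $F_4$. It also proves it for $D_4$, whose Hamiltonian is that of $F_4$ with one coupling equal to zero.

For $B_4$, it follows from \eqref{odd} and \eqref{brackets} that the four constants can be chosen so that the degree $9$ symbol of $[S_+,S_-]$ is a multiple of $hf_+j$. Let $R$ be a lift of $f_+j$. Applying $(*)$ and \eqref{odd} twice, we get
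\begin{align}
\label{anomaly}
[S_+,S_-]=(c_0+c_1\cH_0)\,R
\end{align}
for some constants $c_0$ and $c_1$. It remains to show that both are zero.

\subsection{A residue argument for $B_4$}
Garay and van Straten \cite{GvS} observed that the obstructions to quantizing commuting symbols have vanishing periods on the fibres. We use this idea in a direct form, by means of a trace similar to the residue of pseudodifferential operators.

\emph{Restriction to the null cone.} By the proof of Proposition \ref{prop:all}, an element of $\cB$ of order $m$ is a sum of products of at most $m$ rotation fields $x_i\pd_j-x_j\pd_i$. The coefficients are rational functions of degree zero with poles only on the mirrors, and they are constant in the terms with $m$ factors. Such an operator restricts to the cone $r^2=0$ in $\CC^4$, away from the mirrors.

The complexified quaternions are the $2\times2$ matrices, and $r^2$ is the determinant. The cone is thus parametrized by $x=t\,(1,z_1)^T(1,z_2)$. A mirror meets it along the graph of a M\"obius transformation from $z_1$ to $z_2$, because the matrix $\alpha$ is invertible.

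For an integer $N$, let $\cB$ act on the functions $t^N\psi(z_1,z_2)$. This defines a homomorphism $\varpi_N$ from $\cB$ to the differential operators in $z_1,z_2$ with poles on these graphs. It does not raise the order, and \eqref{radial} gives
\begin{align*}
\varpi_N(\cH_0)=N(N+2).
\end{align*}

The two factors of $\mathfrak{so}(4)$ act by M\"obius vector fields, one in each variable, and the reflection with $\alpha=1$ exchanges them. Let $\zeta_l$ be the momentum conjugate to $z_l$. The projective coordinates can be chosen so that $\varpi_N$ acts on symbols by
\begin{align*}
u=\kappa_0\,\big(2z_1,\;1-z_1^2,\;i(1+z_1^2)\big)\,\zeta_1,\qquad
v=\kappa_0\,\big(2z_2,\;1-z_2^2,\;i(1+z_2^2)\big)\,\zeta_2,
\end{align*}
with a constant $\kappa_0\neq0$. Then $a_\pm=\kappa_0^2\big(6z_1^2\pm i\sqrt3\,(1+z_1^4)\big)\zeta_1^2$, and
\begin{align}
\label{cone}
\begin{aligned}
f&=2i\kappa_0^3\,z_1(1-z_1^4)\,\zeta_1^3,\qquad f'=2i\kappa_0^3\,z_2(1-z_2^4)\,\zeta_2^3,\\
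j&=12i\sqrt3\,\kappa_0^4\,\big[z_1^2(1+z_2^4)+z_2^2(1+z_1^4)\big]\,\zeta_1^2\zeta_2^2 .
\end{aligned}
\end{align}

\emph{A cycle with a nonzero period.} A M\"obius graph through $(0,1)$ has a finite nonzero slope there. For $0<\epsilon_2\ll\epsilon_1\ll1$, the torus $|z_1|=\epsilon_1$, $|z_2-1|=\epsilon_2$ therefore avoids all the mirrors. Define
\begin{align*}
Y=\big\{(z_1,z_2,\zeta_1,\zeta_2):\ |z_1|=\epsilon_1,\ |z_2-1|=\epsilon_2,\ |f_+|=2,\ |f_-|=1\big\}.
\end{align*}
Neither $f$ nor $f'$ vanishes on $Y$. By \eqref{cone}, the map $(z_1,z_2,f_+,f_-)$ makes $Y$ a ninefold unramified covering of a 4-torus. In particular, $Y$ is a closed oriented manifold.

Put $\Omega=dz_1\,dz_2\,d\zeta_1\,d\zeta_2$. Up to a nonzero constant factor, \eqref{cone} gives
\begin{align*}
\frac{j}{f_+f_-}\,\Omega=\frac{z_1^2(1+z_2^4)+z_2^2(1+z_1^4)}{z_1(1-z_1^4)\,z_2(1-z_2^4)}\,dz_1\,dz_2\,\frac{df_+}{f_+}\,\frac{df_-}{f_-}.
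\end{align*}
The residue of the first fraction at $z_1=0$ is $z_2/(1-z_2^4)$, whose residue at $z_2=1$ is $-\frac14$. Hence
\begin{align}
\label{period}
\int_Y\frac{j}{f_+f_-}\,\Omega\neq0 .
\end{align}

\emph{The trace.} Consider the formal power series in $\hbar$ whose coefficients are holomorphic near $Y$, with the associative product
\begin{align*}
\varphi\star\psi=\sum_{\mu\in\mathbb N^2}\frac{\hbar^{|\mu|}}{\mu!}\,(\pd_\zeta^\mu\varphi)\,(\pd_z^\mu\psi).
\end{align*}
The product of $\Omega$ with a partial derivative of a holomorphic function is an exact form. One may thus integrate by parts on $Y$, and
\begin{align}
\label{trace}
\int_Y(\varphi\star\psi)\,\Omega=\sum_\mu\frac{(-\hbar)^{|\mu|}}{\mu!}\int_Y\varphi\,(\pd_\zeta^\mu\pd_z^\mu\psi)\,\Omega=\int_Y(\psi\star\varphi)\,\Omega .
\end{align}

In $\hbar^6\varpi_N(S_\pm)$, move the derivatives to the right and replace $\hbar\pd_{z_l}$ by $\zeta_l$. Call the result $\widehat S_\pm$. This substitution turns the composition of operators into the product $\star$. Hence $\widehat S_\pm=f_\pm^2+O(\hbar)$, and \eqref{anomaly} becomes
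\begin{align*}
[\widehat S_+,\widehat S_-]_\star=\hbar^5\big(c\,f_+j+O(\hbar)\big),\qquad c=c_0+c_1N(N+2).
\end{align*}

The functions $f_\pm$ do not vanish near $Y$. Solving order by order in $\hbar$, one finds a $\star$-inverse $\widehat S_+^{-1}$, and a series $T=f_-+O(\hbar)$ with $T\star T=\widehat S_-$. The commutator $\Lambda=[\widehat S_+,T]_\star$ satisfies $\Lambda\star T+T\star\Lambda=[\widehat S_+,\widehat S_-]_\star$. Therefore $\Lambda=\hbar^5\big(cf_+j/(2f_-)+O(\hbar)\big)$, and
\begin{align*}
\big[\widehat S_+,\;T\star\widehat S_+^{-1}\big]_\star=\Lambda\star\widehat S_+^{-1}=\hbar^5\Big(\frac c2\,\frac{j}{f_+f_-}+O(\hbar)\Big).
\end{align*}
The integral of the left-hand side over $Y$ vanishes by \eqref{trace}. In view of \eqref{period}, this forces $c=0$. Taking $N=0$ and $N=1$ gives $c_0=c_1=0$. Thus $[S_+,S_-]=0$, and the theorem is proved for $B_4$.

\subsection{Reducible groups and smaller ranks}
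Let $n$ now be arbitrary. Write $\RR^n=V_1\oplus\cdots\oplus V_m$ and $W=W_1\times\cdots\times W_m$, with $W_i$ irreducible on $V_i$; the trivial group acting on a line is allowed.

For a sum $U$ of some of the $V_i$, denote by $\cH_0^U$ and $\cB^U$ the corresponding scalar Hamiltonian and its symmetry algebra. They act on the variables of $U$ only. An element of $\cB^U$ commutes with the squared radius and the Euler operator of $U$. By the scalar version of \eqref{radial}, it also commutes with the flat Calogero--Moser operator of $U$. These three operators are additive over orthogonal sums. Hence $\cB^U$ commutes with $\cH_0^{U'}$ for every such sum $U'\supset U$.

Each $\cB^{V_i}$ contains $\dim V_i-1$ commuting operators with independent symbols, among them $\cH_0^{V_i}$ when $\dim V_i\geq2$. In dimensions one and two there is nothing to prove. In dimension three, $\cP^{W_i}$ has transcendence degree three, and one adds to $\cH_0^{V_i}$ a lift of any homogeneous invariant independent of $h$. In dimension four, the groups allowed by the theorem are the four treated above.

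Add to these operators the Hamiltonians $\cH_0^{V_1\oplus\cdots\oplus V_l}$ for $2\leq l\leq m$. This gives $n-1$ commuting elements of $\cB$, including $\cH_0$.

Their symbols are independent by induction on $l$. Those attached to $V_1\oplus\cdots\oplus V_{l-1}$ and those attached to $V_l$ depend on disjoint sets of variables. They are all invariant under the scaling $(x,p)\mapsto(tx,t^{-1}p)$ applied to $V_l$ alone. The symbol of $\cH_0^{V_1\oplus\cdots\oplus V_l}$ has an infinite orbit under this scaling, so it is not algebraic over them. The proof of Theorem \ref{thm:liouville} is complete.\qed

\section{Conclusion}
On the 2-sphere, the symmetry algebra of the model with reflections has been determined for every finite reflection group and all couplings, together with its finite-dimensional irreducible representations. The Bannai--Ito model of \cite{GVZ} is the $\widetilde D_4$ member of a family governed by the McKay correspondence. On the 3-sphere, the scalar model has been proved Liouville integrable for every reflection group other than $A_4$. The commuting operators are lifts of explicit symbols, corrected by at most four constants that solve a linear system.

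The general problem of \cite{FH} is not settled. The rotation subgroup of $W(A_4)$ has no nontrivial element acting on only one of $u$ and $v$. Its invariants of odd degree are then too numerous for the argument of section 4, and we do not know whether this model is Liouville integrable. In rank five and above, we do not even know a complete set of Poisson commuting invariant symbols for an irreducible group. It would also be of interest to extend the commuting operators on $S^3$ from $\cH_0$ to all the isotypic sectors of $\cH$, and to study their joint eigenfunctions.

\end{document}
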